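# The thermal mass and coupling constant of the $(\lambda\varphi^4)_{D=3}$ model beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-component $\lambda\varphi^4$ model at finite temperature, with unbroken symmetry at zero temperature. We prove that in $D=3$ the thermal coupling constant is bounded below by a positive constant independent of the temperature, however strong the interaction. The first order transition suggested by the one-loop approximation does not occur. We also find the leading behavior of the exact thermal mass and coupling constant at high temperature for any coupling, and at weak coupling for all temperatures.

## 1 Introduction

Whether thermal fluctuations can reverse the sign of a quartic coupling has been discussed mainly within approximation schemes. Malbouisson and Svaiter [1] computed the one-loop thermal coupling constant. For $D=3$ and $T=\beta^{-1}$ their result is

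$$\lambda-\frac{3\lambda^2}{8\pi m\,(e^{\beta m}-1)}.\tag{1}$$

At weak coupling this vanishes at $T_\star\simeq8\pi m^2/3\lambda$. They suggested a first order transition above $T_\star$ and asked for a non-perturbative proof or disproof. Añaños, Malbouisson and Svaiter [2] later resummed the $O(N)$ model at leading order in $1/N$. They found a positive coupling which passes through a minimum and then grows. The associated $\lambda T\ln T$ behavior of the squared mass was discussed by Einhorn and Jones [3]. These calculations have no error bounds for $N=1$.

On the rigorous side, the Lebowitz inequality shows that the coupling is nonnegative. The skeleton inequalities of Brydges, Fröhlich and Sokal [4] bound it below by a one-loop expression, which becomes negative at strong effective coupling. For Ising models, Aizenman and Fernández [5] obtained a positive lower bound involving three powers of the bubble diagram. A recent inequality, quoted as Lemma 5.2 of [6], involves only one. Such bounds give no uniformity in $T$ unless the bubble is controlled, and the free thermal bubble grows linearly with $T$.

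Our goal is to control the exact theory at all temperatures. Let $\lambda>0$ be the bare coupling, which is finite in $D=3$, and let $m>0$ be the renormalized mass at zero temperature. Put

$$M=\max(m,\sqrt{\lambda T}),\qquad \ell=\ln(M/\lambda).$$

The results hold at every limit point of the lattice theory as the spacing tends to zero and the volume to infinity.

**(I)** For all $\lambda,m,T$, the effective potential satisfies $V(\beta,\varphi)-V(\beta,0)\ge\frac12m^2\varphi^2$.

**(II)** There is an absolute constant $c>0$ such that, for all $\lambda,m,T$,
$$c\,\min\{1,(m/\lambda)^6\}\le\lambda(\beta)/\lambda\le1.\tag{2}$$

**(III)** As $\ell\to\infty$, uniformly in the remaining parameters,
$$m^2(\beta)=(1+o(1))\Big(m^2+\frac{\lambda T\ell}{4\pi}\Big),\tag{3}$$
$$1-\frac{\lambda(\beta)}{\lambda}=\Big(\frac32+o(1)\Big)\frac{\lambda T}{4\pi m^2+\lambda T\ell}+O(\lambda/M).\tag{4}$$

Statement (I) is a short consequence of Watanabe's covering inequality [7]. The main results are (II) and (III).

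Section 2 defines the model and collects the inequalities we use. Section 3 bounds the coupling constant in any dimension. Section 4 derives the gap equation with an error bound and proves (II) and (III). Conclusions are in Section 5. We set $\hbar=k_B=1$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants.

## 2 The effective potential and the propagator at finite temperature

Take a periodic lattice of spacing $a$, with period $\beta$ in time, period $L$ in space, and at least three sites in each direction. Write $\int_x=a^D\sum_x$, $\int_k=(\beta L^{D-1})^{-1}\sum_k$ and $\varepsilon(k)=a^{-2}\sum_i(2-2\cos ak_i)$. The action is

$$\int_x\Big(\tfrac12(\nabla\varphi)^2+\tfrac12r\varphi^2+\tfrac{\lambda}{4!}\varphi^4\Big),\qquad r\in\mathbb R .$$

The effective potential $V$ is the Legendre transform of the pressure in a constant source. Let $G$ and $u_4$ be the connected two- and four-point functions, and let $\chi=\int_xG$. As in [1], the renormalized parameters are derivatives at the origin:

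$$m^2(\beta)=V''(0)=\chi^{-1},\qquad\lambda(\beta)=V''''(0)=-\chi^{-4}\int_{x,y,z}u_4(0,x,y,z).$$

We also need the dimensionless quantities

$$\alpha=\lambda\int_xG^2,\qquad\kappa=\frac{\partial m^2(\beta)}{\partial r}=1+\frac1{2\chi^2}\int_{x,y}u_4(0,0,x,y).$$

The Griffiths and Lebowitz inequalities give $0\le\kappa\le1$.

The skeleton inequalities [4] state that

$$-T_1\le u_4\le-T_1+T_2,\qquad u_4\ge-T_1+T_2-T_3.\tag{5}$$

Here $T_n$ is the sum of the four-point skeleton graphs of order $\lambda^n$, with exact propagators. In particular $T_1=\lambda\int_z\prod_iG(x_i-z)$, and $T_2$ is $\lambda^2/2$ times the sum of the three bubble graphs. At zero momentum each third order graph is at most $\chi^4(\int G^2)^2$, because $G*G\le\int G^2$. Hence

$$\lambda(\beta)\le\lambda,\qquad\lambda(\beta)/\lambda=1-\tfrac32\alpha+O(\alpha^2).\tag{6}$$

We use the Simon–Griffiths approximation [8]. In lattice units, place $N$ Ising spins at each site and set

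$$\varphi_x=\frac1{N\theta}\sum_i\sigma_{x,i},\qquad\theta^4=\frac\lambda{2N}.$$

Spins at neighboring sites have coupling $(N\theta)^{-2}$. Spins at the same site have coupling $N^{-1}-(r+2D)(N\theta)^{-2}$, which is positive for large $N$. As $N\to\infty$ the field converges, with all its moments, to the lattice model.

Watanabe [7, Theorem D(i)] proved the following. If a ferromagnetic Ising graph covers another, the two-point function of the cover, summed over a fiber, is at least that of the base. The lattice of period $n\beta$ covers that of period $\beta$, so $m^2(\beta)\ge m^2(n\beta)$.

Write $s_\beta(r)=m^2(\beta)$ and $s_\infty(r)=\lim_{\beta\to\infty}s_\beta(r)$. The limit exists because the transfer operator has a simple top eigenvalue. Both functions are continuous and nondecreasing, with range $(0,\infty)$, and

$$s_\beta(r)\ge s_\infty(r).\tag{7}$$

We renormalize by choosing $r$ so that $s_\infty(r)=m^2$. By the GHS inequality, $V''(\varphi)\ge V''(0)\ge m^2$. This proves (I), and excludes spontaneous magnetization at every temperature.

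Finally we need the massive form of the infrared bound. The spectral argument is standard, and we give it for a periodic direction of $n_0$ sites, with $a=1$. The transfer operator $\mathcal T$ has kernel $e^{-U(\varphi)/2-|\varphi-\varphi'|^2/2-U(\varphi')/2}$, where $U$ is the action of one slice. It is trace class, with eigenvalues $t_i>0$ and Schwartz eigenfunctions. Let $Y=f\cdot\varphi$, where $f$ is the normalized cosine of transverse momentum $p$. The transverse Fourier transform of $G$ is

$$G(n;p)=\sum_{i,j}Y_{ij}^2\,t_i^{n_0-n}t_j^{n}\big/\operatorname{Tr}\mathcal T^{n_0}.\tag{8}$$

This is positive, convex and symmetric about $n_0/2$, so it decreases with the periodic distance $|n|$.

Summing the geometric series gives $\hat G(k,p)=F(\varepsilon(k))$ for $k\ne0$, and $\hat G(0,p)\ge F(0)$. Here $F(z)=\int d\rho(v)/(z+v)$, and each pair with $t_i\ne t_j$ contributes to $\rho$ the mass

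$$\frac{Y_{ij}^2(t_i^{n_0}-t_j^{n_0})(t_i/t_j-t_j/t_i)}{2\operatorname{Tr}\mathcal T^{n_0}}\quad\text{at}\quad v=\frac{t_i}{t_j}+\frac{t_j}{t_i}-2 .$$

Integration by parts gives $[Y,\mathcal T]=\mathcal TA$ with $A=f\cdot(\frac12\nabla U-\nabla)$. Thus $A_{ji}=(t_i/t_j-1)Y_{ji}$, and the identity $[Y,A]=1$ becomes $\sum_jY_{ij}^2(t_i/t_j-t_j/t_i)=1$. So $\rho$ is a probability measure, and Cauchy–Schwarz gives $(1/F)'\ge1$. Applying this in each direction in turn,

$$0\le\hat G(k)\le\hat C(k):=\frac1{\varepsilon(k)+m^2(\beta)}.\tag{9}$$

## 3 The renormalized coupling constant at arbitrary coupling in a $D$-dimensional spacetime

We need a positive lower bound on $\lambda(\beta)$ that does not depend on $a$. We follow the dilution idea of [5], keeping the constants that survive the Simon–Griffiths limit.

Consider a vertex-transitive Ising ferromagnet with $n$ vertices and couplings $J_{uv}$. Let $|J|=\sum_vJ_{uv}$ and $K_{uv}=\langle\sigma_u\sigma_v\rangle$, and let $U_4$ be the connected four-point function. A superscript $S$ means that the vertices of $S$ are deleted, and correlations involving them are zero. Put $X_u^S=\sum_vK^S_{uv}$, $X=X_u$, $\mathcal X^S=\sum_uX^S_u$, and

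$$b=\sum_{z\ne y}K_{yz}^2+2\max_{z\ne y}K_{yz}.$$

By Cauchy–Schwarz, $\sum_zK_{uz}K_{zv}\le b$ whenever $u\ne v$.

A current $\mathbf n$ has weight $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$, and its sources are its vertices of odd degree. Let $Z^S$ be the total weight of sourceless currents avoiding $S$. For $C\ni1,2$, let $w_{12}(C)$ be the weight of pairs of currents inside $C$ whose sum connects $C$, the first with sources $\{1\}\triangle\{2\}$ and the second with none. For $C\cap S=\emptyset$ define

$$\mu^S_{12}(C)=w_{12}(C)\,(Z^{S\cup C}/Z^S)^2 .$$

The switching lemma [9, 10] gives the following relations, which also hold in every deleted model:

$$\sum_C\mu_{12}(C)=K_{12},\qquad\sum_{C\ni z}\mu_{12}(C)=K_{1z}K_{z2},\tag{10}$$

$$\sum_{C\ni z,z'}\mu_{12}(C)\le K_{1z}K_{zz'}K_{z'2}+K_{1z'}K_{z'z}K_{z2},\tag{11}$$

$$U_4(1,2,3,4)=-2\sum_C\mu_{12}(C)\,(K_{34}-K^C_{34}),\tag{12}$$

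$$K_{34}-K_{34}^S=\frac1{ZZ^S}\sum w(\mathbf n_1)w(\mathbf n_2)\,\mathbf 1[3\not\leftrightarrow4\text{ outside }S].\tag{13}$$

In eq. (13), $\mathbf n_1$ has sources $\{3\}\triangle\{4\}$, $\mathbf n_2$ is sourceless and avoids $S$, and connections refer to $\mathbf n_1+\mathbf n_2$. Eq. (11) is Proposition A.3 of [10]. Griffiths' inequality gives $K^S\le K$ and, also in every deleted model,

$$Z^{S\cup S'}/Z^S\ge Z^{S'}/Z.\tag{14}$$

We first recover the bound of Aizenman and Graham [11] on $\kappa$, with the constant we need. Define

$$E_{uv}=\sum_{1,C}\mu_{u1}(C)X^C_v=X_uX_v+\tfrac12\sum_{1,2}U_4(u,1,v,2),\qquad E=\sum_vJ_{uv}E_{uv}.$$

Apply eq. (13) to $K_{v2}-K^C_{v2}$ with $2\notin C$. By parity, the cluster of $2$ outside $C$ is joined to $C$ by an edge $z'z$ on which $\mathbf n_1$ is odd. Lower $\mathbf n_1$ by one on this edge and switch the sources $2,z'$ to $\mathbf n_2$. The difference is then at most $\sum_{z\in C,z'}K_{vz}J_{zz'}K^C_{z'2}$. Including the terms $2\in C$,

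$$X-X^C_v\le\sum_{z\in C}K_{vz}\Big(1+\sum_{z'}J_{zz'}X^C_{z'}\Big).$$

Since $\mu_{u1}(C)\mu^C_{z'2}(C')=\mu_{z'2}(C')\mu^{C'}_{u1}(C)$, eq. (10) gives

$$\sum_{1,\,C\ni z}\mu_{u1}(C)X^C_{z'}=\sum_{2,C'}\mu_{z'2}(C')K^{C'}_{uz}X_z^{C'}\le K_{uz}E_{z'z}.$$

Therefore $X^2-E_{uv}\le b(X+E)$ for $u\ne v$, and

$$|J|X^2-E\le|J|\,b\,(X+E).\tag{15}$$

Next we estimate the effect of deleting one vertex $y$. Define a measure on pairs of disjoint clusters by

$$\nu_y(C',C'')=\frac{Z^y}{Z}\sum_{u,3}J_{yu}\mu^y_{u3}(C')\sum_{v,4}J_{yv}\mu^{y\cup C'}_{v4}(C'').$$

It is symmetric, with total mass $\mathcal D=(Z^y/Z)\sum_{u,v}J_{yu}J_{yv}E^y_{uv}$.

For $y\notin S$, apply eq. (13) to the deletion of $y$ from the model without $S$. Keep only the terms in which $\mathbf n_1$ equals one on two edges $yu,yv$ and vanishes on the other edges at $y$, with $u$ in the cluster $C'$ of $3$ and $v$ in the cluster $C''$ of $4$. These terms have weight

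$$J_{yu}J_{yv}\,w_{u3}(C')\,w_{v4}(C'')\,\frac{(Z^{S\cup y\cup C'\cup C''})^2}{Z^SZ^{S\cup y}}.$$

By eq. (14), the last factor is at least its value for $S=\emptyset$. Hence

$$\mathcal X^S-\mathcal X^{S\cup y}\ge\nu_y\{(C'\cup C'')\cap S=\emptyset\}.\tag{16}$$

Now delete the points of a set $C$ in uniformly random order. Put $\mathcal N=|C\cap(C'\cup C'')|$. A point $y\in C$ precedes all these $\mathcal N$ points with probability $1/(1+\mathcal N)$. Telescoping eq. (16) and inserting the result in eq. (12) gives

$$-\frac1n\sum_{1,2,3,4}U_4\ge2X^2\mathcal D\;\mathbb E\frac1{1+\mathcal N}.$$

Here $C$ has law $X^{-2}\sum_{1,2}\mu_{12}(C)\mathbf 1[y\in C]$, and $(C',C'')$ is independent of it with law $\nu_y/\mathcal D$. By eqs. (10) and (11),

$$\mathbb P(z\in C)\le2K_{yz},\qquad\mathbb P(z\in C')=\mathbb P(z\in C'')\le\frac{|J|X^2}{\mathcal D}\sum_vJ_{yv}K_{vz}.$$

Thus $\mathbb E\mathcal N\le4|J|^2bX^2/\mathcal D$. Jensen's inequality yields

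$$-\frac1n\sum_{1,2,3,4}U_4\ge\frac{2X^2\mathcal D}{1+4|J|^2bX^2/\mathcal D}.\tag{17}$$

It remains to let $N\to\infty$. Spins at one site are exchangeable, so distinct spins at sites $x,x'$ have correlation $\theta^2(G(x-x')+o(1))$. It follows that

$$|J|\to1,\qquad b\to\alpha/2,\qquad X=N\theta^2(\chi+o(1))\to\infty.$$

The left side of eq. (17), divided by $X^4$, tends to $2\lambda(\beta)/\lambda$.

For a spin $y$ at the site $x$, the local field $H_y=\sum_vJ_{yv}\sigma_v$ equals $\theta(\varphi_x+o(1))$. Deleting $y$ reweights the other spins by $1/\cosh H_y$, which is bounded and tends to one in probability. So $Z^y/Z\to1$, and the limiting moments are unchanged. The formula for $E_{uv}$ in terms of $U_4$ then gives $E/X^2\to\kappa$ and $\mathcal D/X^2\to\kappa$.

Eqs. (15) and (17) become

$$\kappa\ge\frac1{1+\alpha/2},\qquad\frac{\lambda(\beta)}\lambda\ge\frac{\kappa^2}{\kappa+2\alpha}\ge\frac1{(1+\alpha/2)(1+\alpha)^2}.\tag{18}$$

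These hold for all $D,a,L,\beta,r$. At $\alpha=2/3$, where the one-loop expression $1-\frac32\alpha$ vanishes, the exact coupling is at least $0.27\lambda$.

## 4 The gap equation and the thermal coupling constant in $D=3$

Write $s=m^2(\beta)$, $\Theta=T+\sqrt s$ and $g=\lambda\Theta/s$. Assume for now that $L\sqrt s\ge1$ and $g\lesssim1$. Comparing sums with integrals gives, uniformly in $a$,

$$\int_k\hat C^{\,\gamma}\lesssim\Theta s^{1-\gamma}\qquad\text{for }\gamma=\tfrac85,\tfrac74,2.\tag{19}$$

We begin by comparing $G$ with the free propagator $C$ of the same mass. Combining the Schwinger–Dyson equation with the skeleton inequalities is the method of [12]. By eq. (5),

$$u_4(0,0,0,\cdot)=-\lambda\,G^3*G+R,\qquad0\le R\le\tfrac32\lambda^2P*G,\qquad P=G\cdot(G^2*G^2).$$

The Young and Hausdorff–Young inequalities, with eqs. (9) and (19), give

$$\|P\|_1\le\|G\|_2\|G\|_{8/3}^4\le\|\hat C\|_2\|\hat C\|_{8/5}^4\lesssim\Theta^3/s^2.$$

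The Schwinger–Dyson equation reads

$$1=\Big(\varepsilon(k)+s_0+\frac{\lambda^2}6\Delta(k)\Big)\hat G(k)+\frac\lambda6\hat R(k),\tag{20}$$

where

$$s_0=r+\frac\lambda2G(0)-\frac{\lambda^2}6\int_xG^3,\qquad\Delta(k)=\int_x(1-\cos k\cdot x)\,G^3.$$

At $k=0$ it gives $0\le s-s_0\le\lambda^3\|P\|_1/4\lesssim g^3s$.

To bound $\Delta$, fix an axis $i$ and put $\sigma=\varepsilon(p)+s$ for the transverse momentum $p$. Monotonicity in eq. (8), with eq. (9), gives

$$G(x_i;p)\le\frac1{\sigma|x_i|},\qquad G(x_i;p)\le G(0;p)\lesssim\frac{q}{\sqrt\sigma}.$$

Here $q=1$ for a spatial axis and $q=\Theta/\sqrt s$ for the time axis. Also $\int_p\sigma^{-9/8}\lesssim q's^{-1/8}$, where $q'=\Theta/\sqrt s$ for a spatial axis and $q'=1$ for the time axis. Take the geometric mean of the two bounds on $G(x_i;p)$ and apply Hausdorff–Young on the slice at $x_i$:

$$\int_{\rm slice}G^3\le\Big(\int_pG(x_i;p)^{3/2}\Big)^2\lesssim|x_i|^{-3/2}\,\Theta^2s^{-5/4}.$$

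Since $1-\cos k\cdot x\le3\sum_i(1-\cos k_ix_i)$, it follows that $\Delta(k)\lesssim|k|^{1/2}\Theta^2s^{-5/4}$.

Eq. (20) and $s_0\le s$ imply

$$0\le\hat C-\hat G\le\frac{\lambda^2}6\Delta\,\hat C^2+\frac\lambda6|\hat R|\,\hat C.$$

Integrate, using eq. (19) for the first term. For the second use Cauchy–Schwarz and $\|R\|_2\le\frac32\lambda^2\|P\|_1\|G\|_2$. This gives

$$\|C-G\|_\infty\le\|\hat C-\hat G\|_1\lesssim g^2\Theta.$$

We can now replace $G$ by $C$ in $\alpha$ and $s_0$. For this we use $\hat C^2-\hat G^2\le2s^{-1}(\hat C-\hat G)$ and $\int|C^3-G^3|\le3\|C-G\|_\infty\int C^2$. The result is

$$\alpha=\lambda\int_xC^2+O(g^3),\qquad r=\Gamma_\beta(s)+O(g^3s),\tag{21}$$

with

$$\Gamma_\beta(s)=s-\frac\lambda2C(0)+\frac{\lambda^2}6\int_xC^3.$$

The constants do not depend on $\beta$, so the second relation also holds at $\beta=\infty$.

The function $\Gamma_\beta$ contains the ultraviolet divergences. We remove them by comparison with zero temperature at the same mass. Take any sequence $a\to0$, $L\to\infty$ along which $s_\beta(r)\to s$ and $s_\infty(r)\to s_\infty>0$. Put $\Lambda=-\ln(1-e^{-\beta\sqrt s})$.

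For $|x_0|\le\beta/2$, write $C=C_\infty+I$, where $I$ is the sum over the nonzero thermal images of $C_\infty$. In the limit, $C_\infty(x)=e^{-\sqrt s|x|}/4\pi|x|$, so

$$I(0)=\frac{T\Lambda}{2\pi},\qquad0\le I\le\frac{T(1+\Lambda)}{2\pi}.$$

Positivity of the images gives $0\le\int C^3-\int C_\infty^3\le3\sup I\int C^2$, where $C_\infty^3$ is integrated over all times. Since $\lambda T\le gs$, we obtain in the limit

$$\Gamma_\beta(s)-\Gamma_\infty(s)=-\frac{\lambda T\Lambda}{4\pi}+O(g)(s+\lambda T\Lambda).\tag{22}$$

The zero temperature theory at the bare mass $r$ may be strongly coupled, so we cannot apply eq. (21) to it. Instead choose $r'\ge r$ with $s_\infty(r')=s_\beta(r)$, which is possible by eq. (7). Eq. (21) does apply at $r'$, and gives $r'=\Gamma_\infty(s)+O(g^3s)$.

To return from $r'$ to $r$, integrate $dr=dm^2/\kappa$. By eq. (18), $1\le1/\kappa\le1+\alpha/2$ at any coupling. Using eqs. (9) and (19), and letting $\beta\to\infty$,

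$$0\le(r'-r)-(s-s_\infty)\lesssim\lambda\sqrt s\le gs.\tag{23}$$

Combine eqs. (21)–(23). There is an absolute $\eta_0\in(0,1)$ such that, for $g\le\eta_0$,

$$s=(1+O(g))\Big(s_\infty+\frac{\lambda T}{4\pi}\ln\frac1{1-e^{-\beta\sqrt s}}\Big).\tag{24}$$

This is the gap equation of the exact theory, with a bound on its error.

Now impose $s_\infty(r)=m^2$. The thermal mass stays bounded along the sequence. Otherwise we could lower $r$ until $s_\beta(r)$ equals any fixed large $s$, while $s_\infty(r)\le m^2$. The left inequality in eq. (23) needs only $\kappa\le1$. With eqs. (21) and (22) it would give $s\le m^2+O(\lambda T\Lambda)+O(gs)$, which fails for large $s$.

Next we show that $g\to0$ as $\ell\to\infty$. Fix $\eta\le\eta_0$ and suppose that a limit point has $g>\eta$. Raise $r$ until $g=\eta$, and pass to a subsequence. The new values satisfy $s\ge s_\infty\ge m^2$ and $\lambda T\le\eta s$, so $M^2\le s$. There are two cases.

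- If $T\le\sqrt s$, the relation $g=\eta$ gives $\sqrt s\le2\lambda/\eta$.
- If $T>\sqrt s$, it gives $\lambda T\ge\eta s/2$. Eq. (24) then implies $\ln(T/\sqrt s)\le\Lambda\le c_1/\eta$ for an absolute $c_1$. Therefore $\sqrt s\le2\lambda e^{c_1/\eta}/\eta$.

In both cases $M/\lambda\le2e^{c_1/\eta}/\eta$. So $g\le\eta$ as soon as $\ell$ exceeds a bound depending only on $\eta$.

For large $\ell$ we thus have eq. (24) with $s_\infty=m^2$, and $s\ge M^2$. Since $T\le M^2/\lambda$,

$$\Lambda\le\ln(1+T/\sqrt s)\le\ell+1.$$

If $\lambda T\le M^2/\ell^2$, then $M=m$, and both $\lambda T\Lambda$ and $\lambda T\ell$ are $o(m^2)$. Otherwise eq. (24) gives $s\le M^2\ell$, and so $\Lambda\ge\ln(T/\sqrt s)\ge\ell-\frac52\ln\ell$. In both cases eq. (3) follows.

In the limit the free bubble is

$$\int_xC^2=\frac{\coth(\beta\sqrt s/2)}{8\pi\sqrt s}\in\Big[\frac T{4\pi s},\ \frac T{4\pi s}+\frac1{8\pi\sqrt s}\Big].\tag{25}$$

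It is comparable to $g/\lambda$. Eq. (21) therefore gives $\alpha=(1+o(1))\lambda T/4\pi s+O(\lambda/M)$. Inserting this and eq. (3) in eq. (6) proves eq. (4), and completes the proof of (III).

By eq. (4), there is an absolute $K_0$ such that $\lambda(\beta)\ge\lambda/2$ whenever $M\ge K_0\lambda$. In the remaining region $T<K_0^2\lambda$, and eqs. (7), (9) and (25) give

$$\alpha\le\frac{K_0^2\lambda^2}{4\pi m^2}+\frac\lambda{8\pi m}.$$

Eq. (18) now gives the lower bound in eq. (2). The upper bound is in eq. (6). This proves (II).

## 5 Conclusions

The first order transition proposed in [1] is an artifact of the one-loop approximation. If the model is symmetric and massive at zero temperature, it stays symmetric at every temperature, and its coupling constant stays bounded away from zero.

For any fixed $\lambda$ and $m$, eqs. (3) and (4) give, as $T\to\infty$,

$$m^2(\beta)\sim\frac{\lambda T}{8\pi}\ln\frac T\lambda,\qquad1-\frac{\lambda(\beta)}\lambda\sim\frac3{\ln(T/\lambda)}.$$

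The coupling thus returns to its bare value. At weak coupling, $m/\lambda\to\infty$, eq. (4) gives

$$\inf_T\frac{\lambda(\beta)}\lambda=1-\frac{3/2+o(1)}{\ln(m/\lambda)}.$$

The same estimate holds at $T_\star$. So at the temperature where eq. (1) vanishes, the exact coupling is within a logarithmically small fraction of $\lambda$. The deviation from $\lambda$ is only $O(\lambda^2/m)$ as $T\to0$, and it vanishes as $T\to\infty$. The dip and subsequent rise predicted at large $N$ in [2] therefore occur in the exact one-component theory.

We have not treated the Gross–Neveu model, or the case of broken symmetry at zero temperature. Two further questions remain open here.

(i) Is $m^2(\beta)$ monotone in the temperature? The covering inequality compares only temperatures in integer ratio, and eq. (3) is asymptotic.

(ii) Is the resummed expression $\lambda/(1+\frac32\alpha)$ an exact lower bound for $\lambda(\beta)$? This would sharpen eq. (18).

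## References

[1] A. P. C. Malbouisson and N. F. Svaiter, Physica A **233**, 573 (1996), hep-th/9508102.

[2] G. N. J. Añaños, A. P. C. Malbouisson and N. F. Svaiter, *The thermal coupling constant and the gap equation in the $\lambda\varphi^4_D$ model*, hep-th/9806027.

[3] M. B. Einhorn and D. R. T. Jones, Nucl. Phys. B **392**, 611 (1993).

[4] D. Brydges, J. Fröhlich and A. Sokal, Commun. Math. Phys. **91**, 117 (1983).

[5] M. Aizenman and R. Fernández, J. Stat. Phys. **44**, 393 (1986).

[6] *Scaling relations for the three-dimensional Ising model*, arXiv:2612.27027, Lemma 5.2 and the work cited there.

[7] Y. Watanabe, *A covering conjecture for the first Lee–Yang zero of the ferromagnetic Ising model*, arXiv:2612.02542.

[8] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[9] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982). For nested graphs, see M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

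[10] M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).

[11] M. Aizenman and R. Graham, Nucl. Phys. B **225**, 261 (1983).

[12] D. Brydges, J. Fröhlich and A. Sokal, Commun. Math. Phys. **91**, 141 (1983).
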